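\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathfrak D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\Spec}{Spec}

\title[Universality of symmetric decompositions]{Universality of symmetric decompositions of Artinian local complete intersections of codimension three}
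\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert function of an Artinian Gorenstein local algebra has a canonical decomposition into symmetric summands. We prove that in codimension three, deciding which decompositions occur is as complicated as solving arbitrary polynomial equations, both for complete intersections and for Gorenstein algebras. In particular the answer depends on the characteristic. On the positive side, we determine the possible tails of the Hilbert functions of these algebras in every codimension. We also show that the complete intersections of codimension three with a given Hilbert function can form a family with a component dominating any prescribed variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an Artinian local algebra over a field $K$, with residue field $K$ and Hilbert function $h=(h_0,\dots,h_s)$, $h_s\neq0$. We call $h_1$ the \emph{codimension} and $s$ the \emph{socle degree}. A basic problem is to describe $h$ when $A$ is a complete intersection or, more generally, Gorenstein. For such $A$, Iarrobino \cite{Iar94} showed that $h$ is canonically a sum $H(0)+H(1)+\cdots$, where $H(a)$ is symmetric about $(s-a)/2$. The sequence $\DD=(H(0),H(1),\dots)$ is the \emph{symmetric decomposition} of $A$. It is the main tool for studying $h$ when $A$ is not graded.

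Two cases are well understood. In codimension two, the possible $h$ are the O-sequences with $|h_i-h_{i-1}|\le1$ \cite{Mac04}. Moreover $h$ determines $\DD$ \cite[Theorem 2.2]{Iar94}, and the algebras with a given $h$ form an irreducible rational family \cite{Bri77,Iar77}. For graded Gorenstein algebras of codimension three, Stanley \cite{Sta78} found the possible $h$ and Diesel \cite{Die96} proved that the families are irreducible. None of these answers depends on the field.

For local algebras of codimension three there are only partial classifications. Iarrobino listed the decompositions of small length \cite[\S5F]{Iar94}, and Masuti and Rossi settled socle degree four \cite{MR18}. Iarrobino and Macias Marques asked which summands can occur in general \cite[Question 1]{IM21A} and found new obstructions \cite{IM21B}. Jelisiejew, Masuti and Rossi \cite{JMR} raised the question for complete intersections. They determined all Hilbert functions beginning with $(1,3,3)$ and all their decompositions, for complete intersections and for Gorenstein algebras. Our main result shows that no such numerical classification of the decompositions exists for the whole of codimension three.

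\begin{mainthm}\label{thm:main}
Let $X$ be a nonempty affine scheme of finite type over $\ZZ$. There is a sequence $\DD=(H(0),H(1),\dots)$ of codimension three such that, for every infinite field $K$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\DD$ is the symmetric decomposition of a complete intersection $K$-algebra;
\item[(ii)] $\DD$ is the symmetric decomposition of a Gorenstein $K$-algebra;
\item[(iii)] $X$ has a $K$-point.
\end{enumerate}
\end{mainthm}

For example, for every prime $p$ there is a decomposition that occurs only in characteristic $p$, and another that occurs in every characteristic except $p$. There is one that occurs over $\mathbb C$ but not over $\mathbb R$. The theorem also holds in every higher codimension, see Remark \ref{rem:higher}.

The proof uses summands with interior zeroes, a phenomenon found in \cite{Iar94} and studied in \cite{IM21A}. In Section \ref{sec:nec} we show that suitable summands of this kind force a chain of homogeneous ideals whose successive quotients have simple socle. In Section \ref{sec:con} we go back from such a chain to a complete intersection. In Section \ref{sec:real} we show that the Hilbert functions of a chain can record all the incidences of a configuration of points and lines. Mn\"ev's universality theorem \cite{Mne88,Laf03} then finishes the proof; its use to produce pathologies follows Vakil \cite{Vak06}.

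The same construction gives a positive result on $h$ itself. Let $\mu_r(n)$ be the largest number of minimal generators of an ideal of colength $n$ in $K[\![x_1,\dots,x_{r-1}]\!]$, with $\mu_r(0)=1$. It is known explicitly, see Section \ref{sec:tails}. In particular $\mu_2(n)=1$, and $\mu_3(n)$ is the largest $\delta$ with $\binom\delta2\le n$.

\begin{mainthm}\label{thm:tails}
Let $K$ be infinite and $r\ge2$.
\begin{enumerate}
\item[(a)] The Hilbert function of a Gorenstein algebra of codimension at most $r$ satisfies $h_{j-1}-h_j\le\mu_r(h_j)$ for every $j\geq1$ with $h_j\le j$.
\item[(b)] Let $t_0\ge\dots\ge t_m>t_{m+1}=0$ be integers with $t_{i-1}-t_i\le\mu_r(t_i)$ for $1\le i\le m+1$. For all large $n$ there is a complete intersection of codimension $r$ with $h_{n+i}=t_i$ for $0\le i\le m+1$.
\end{enumerate}
\end{mainthm}

Thus complete intersections and Gorenstein algebras have the same tails in the range $h_j\le j$. For $r=2$, part (a) is Macaulay's bound on the falls of $h$.

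Finally, Iarrobino \cite{Iar83} asked about the family $\CI(h)$ of local complete intersections with Hilbert function $h$. We regard it as a reduced locally closed subscheme of the Hilbert scheme of points of $\mathbb A^{h_1}_\ZZ$. As explained in \cite{JMR}, these families matter for the Bia{\l}ynicki-Birula decomposition of the complete intersection locus.

\begin{mainthm}\label{thm:families}
For every integral scheme $X$ of finite type over $\ZZ$ there are a sequence $h$ with $h_1=3$ and an irreducible component of $\CI(h)$ with a dominant rational map to $X$.
\end{mainthm}

So $\CI(h)$ can have components lying entirely in characteristic $p$, and complex components that are not unirational. In the latter case it has no paving by affine spaces. Reducible families of Gorenstein algebras of codimension three were found in \cite{Iar94,IM21B}. Pathologies like ours were obtained, in more variables and without the complete intersection condition, in \cite{Erm12,Jel20,FPS24}.

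We do not characterize the entire Hilbert functions in codimension three. Since one $h$ can have many decompositions, Theorem \ref{thm:main} also leaves open whether the set of these Hilbert functions depends on the field.

\section{Preliminaries}

Let $R=K[\![x_1,\dots,x_r]\!]$, with maximal ideal $\m$, and let $P=K[x_1,\dots,x_r]$ and $z=x_r$. When $r=3$ the variables are $x,y,z$. For $u\in R$ we write $u_i$ for its component of degree $i$ and $u^*$ for its initial form. The ideal of initial forms of $I$ is $I^*\subseteq P$.

\subsection{Macaulay's inverse system}
Let $\D$ be the graded dual of $P$, with the contraction action $\circ$. A \emph{form} $F\in\D$ of degree $d$ is a linear functional on $P_d$. If $F\ne0$, then $P/\Ann F$ is Gorenstein of socle degree $d$. For a $K$-point $p$ of $\PP^{r-1}$, with chosen coordinates, $p^{[d]}\in\D_d$ denotes evaluation at $p$. A homogeneous polynomial of degree at most $d$ kills $p^{[d]}$ exactly when it vanishes at $p$.

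\subsection{Hilbert function and symmetric decomposition}
Let $A=R/I$ be Gorenstein of socle degree $s$. With the convention $\m^j=R$ for $j\le0$, put
\[
I(a)_i=\{u_i : u\in\m^i,\ u\,\m^{s+1-a-i}\subseteq I\}.
\]
These are homogeneous ideals $P=I(0)\supseteq I(1)\supseteq\cdots$, and $I(a)=I^*$ for large $a$. The summand $H(a)$ is the Hilbert function of $Q(a)=I(a)/I(a+1)$. By \cite[Theorem 1.5]{Iar94}, multiplication in $A$ induces perfect pairings $Q(a)_i\times Q(a)_{s-a-i}\to K$. Thus $Q(a)$ is isomorphic to its graded dual as a $P$-module, up to shift, and $Q(0)$ is a graded Gorenstein algebra of socle degree $s$.

\subsection{Complete intersections on curves}
Let $f_1,\dots,f_{r-1}\in R$ have orders $\delta_i\ge2$. Suppose that their initial forms cut out a set $\Gamma$ of $\prod\delta_i$ distinct $K$-points of $\PP^{r-1}$, none on $z=0$. We call $B=R/(f_1,\dots,f_{r-1})$ an \emph{ordinary curve} and put $\rho=\sum(\delta_i-1)$.

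The associated graded ring of $B$ is the coordinate ring of $\Gamma$. By Hensel's lemma, $B$ has one smooth branch tangent to each $\xi\in\Gamma$, with parameter $z$. Thus $B\subseteq\cO=\prod_{\xi\in\Gamma}K[\![z]\!]$, and we write $\ord_\xi$ for the order on the branch $\xi$.

The Hilbert function of $\Gamma$ reaches $|\Gamma|$ in degree $\rho$, so $\m^jB=z^j\cO$ for $j\ge\rho$. Its first difference is symmetric about $\rho/2$, so $\dim\cO/B=\rho|\Gamma|/2$. As $B$ is Gorenstein, the conductor $B:\cO$ has twice this colength in $\cO$. Hence $B:\cO=z^\rho\cO$.

The next lemma is a version, for curved branches, of the construction of Gorenstein algebras from sums of powers of linear forms \cite{Iar94,IK99}.

\begin{lemma}\label{lem:curve}
Let $e_\xi\ge2\rho$ be integers, and let $\phi\in\cO$ have $\ord_\xi\phi=e_\xi+1-\rho$ for all $\xi\in\Gamma$. Then $A=B/(\phi)$ is a complete intersection of codimension $r$ and socle degree $\max e_\xi$. For $j\ge\rho$, an element $u\in R$ kills $\m^jA$ if and only if $\ord_\xi u>e_\xi-j$ for all $\xi$.
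\end{lemma}

\begin{proof}
We have $\phi\in z^{\rho+1}\cO=\m^{\rho+1}B$, so $A$ is a complete intersection of codimension $r$. The element $u$ kills $\m^jA$ exactly when $uz^j\cO\subseteq\phi B$, that is, when $uz^j/\phi\in z^\rho\cO$. This is the stated condition. Taking $u=1$ gives the socle degree.
\end{proof}

\section{Necessary conditions for a symmetric decomposition}\label{sec:nec}

In Sections \ref{sec:nec}--\ref{sec:real} we take $r=3$.

\begin{definition}
A \emph{chain} is a sequence of forms $F_1,\dots,F_k\in\D$, $k\ge2$, such that the ideals
\[
J_0=P,\qquad J_t=J_{t-1}\cap\Ann F_t
\]
strictly decrease. Its \emph{type} is $\tau=(\tau_1,\dots,\tau_k)$, where $\tau_t$ is the Hilbert function of $N_t=J_{t-1}/J_t$. The chain is \emph{planar} if there are pairwise non-proportional linear forms $\ell_t$ with $\ell_t\circ F_t=0$.
\end{definition}

Since $N_t$ is a nonzero submodule of $P/\Ann F_t$, its socle is one-dimensional and lies in degree $d_t=\deg F_t$. So $\tau$ determines the $d_t$.

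Conversely, let $P=J_0\supset\dots\supset J_k$ be homogeneous ideals such that $J_{t-1}/J_t$ has finite length and a one-dimensional socle, in degree $d_t$. Then they come from a chain: take for $F_t$ a functional on $P_{d_t}$ that vanishes on $(J_t)_{d_t}$ but not on $(J_{t-1})_{d_t}$.

We attach a decomposition to a type $\tau$. Put $b=\max d_t$ and $\Delta=2b+2k+4$, and
\[
n_t=(3k+t)\Delta,\qquad a_t=n_t-t-2-d_t,\qquad \nu=\sum_t n_t,\qquad \rho=2\nu-2,\qquad s=4\rho.
\]
These numbers satisfy
\begin{equation}\label{eq:num}
n_t-\Delta<a_t<n_t,\qquad a_t-a_{t-1}>b,\qquad n_k-a_1<k\Delta<a_1,\qquad n_k<2a_1 .
\end{equation}
Let $\chi$ be the Hilbert function of a complete intersection of two plane curves of degree $\nu$, and let
\[
\eta(i)=\sum_{t=1}^k\min\{n_t,\ \max\{0,\,i+1-k+t\}\}.
\]
For $i<n_1$ the function $\eta$ agrees with the Hilbert function of a plane curve of degree $k$. For $i\ge n_k-1$ it equals $\nu$.

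\begin{definition}
The decomposition $\DD(\tau)$ has socle degree $s$. For $i\le(s-a)/2$ its summands are
\[
H(a)_i=\begin{cases}
\eta(i)&\text{if }a=0,\\
\tau_t(i-k)&\text{if }a=a_t,\\
\chi(i)-\eta(i)-\sum_t\tau_t(i-k)&\text{if }a=2\rho,\\
0&\text{otherwise.}
\end{cases}
\]
The remaining values are given by the symmetry $H(a)_i=H(a)_{s-a-i}$.
\end{definition}

\begin{proposition}\label{prop:nec}
Let $K$ be any field. If $\DD(\tau)$ is the symmetric decomposition of a Gorenstein $K$-algebra, then there is a chain of type $\tau$ over $K$.
\end{proposition}

\begin{proof}
The algebra has codimension three. Write it as $R/I$. We first locate the generators of $I(1)$ of high degree.

The Hilbert function of $Q(0)=P/I(1)$ equals $\nu$ in degrees $d=s/2$ and $d+1$, and $\nu\le d$. By Gotzmann's theorems \cite[\S4.3]{BH98}, there is a subscheme $Y\subset\PP^2$ of length $\nu$ with $(I_Y)_d=I(1)_d$. Neither $Q(0)$ nor $P/I_Y$ has socle in degrees below $d$. Hence $I(1)$ and $I_Y$ agree in all degrees up to $d$, and $Y$ has Hilbert function $\eta$.

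The first difference of $\eta$ is the Hilbert function of the quotient of $K[x,y]$ by the lex ideal
\[
(x^k,\ x^{k-1}y^{n_1},\ x^{k-2}y^{n_2},\ \dots,\ y^{n_k}).
\]
This ideal has one minimal syzygy in each of the degrees $n_t+k-t+1$, and no others. Lex ideals have the largest graded Betti numbers for their Hilbert function \cite{Par96}. Apply this to an Artinian reduction of $Y$, extending $K$ if necessary. For $j\le d$ we find that $\beta_{2,j}(Q(0))$ is at most one if $j=n_t+k-t+1$ for some $t$, and is zero otherwise.

The resolution of $Q(0)$ is self-dual, so $\beta_{1,j}=\beta_{2,s+3-j}$. Therefore, in degrees at least $d+3$, the ideal $I(1)$ has at most one minimal generator in each degree
\[
g_t=s+2-n_t-k+t,
\]
and none in the other degrees. Note that $g_k\ge d+3$ and $g_{t-1}-g_t>b$.

The module $Q(a_t)$ is supported in the intervals $[k,k+d_t]$ and $[g_t,g_t+d_t]$. It vanishes in between, so it is a direct sum $Q_t^-\oplus Q_t^+$ of a low and a high part. These are dual to each other up to shift.

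The modules $Q(a)$ with $1\le a<a_t$ vanish in all degrees $j$ with $b+k<j\le g_t+b$. So $I(a_t)$ agrees with $I(1)$ in these degrees, and it has at most one minimal generator with degree in $[g_t,g_t+d_t]$. Since $Q_t^+$ is a quotient of $I(a_t)$, it is cyclic. Hence $Q_t^-$ has a one-dimensional socle.

Finally, $I(1)_k$ is spanned by one polynomial $\sigma$. Comparing dimensions, $I(1)=(\sigma)$ in degrees up to $b+k$. Define $J_t$ by
\[
\sigma\,(J_t)_i=I(a_t+1)_{i+k}\quad(i\le b),\qquad (J_t)_i=P_i\quad(i>b),
\]
and put $J_0=P$. Then $J_{t-1}/J_t\cong Q_t^-(k)$. This module has Hilbert function $\tau_t$ and a one-dimensional socle, so the $J_t$ come from a chain of type $\tau$.
\end{proof}

\section{Construction of complete intersections}\label{sec:con}

In this section $K$ is infinite and $F_1,\dots,F_k$ is a planar chain of type $\tau$. We construct a complete intersection with decomposition $\DD(\tau)$. We start from a cone over points on the lines $L_t=\{\ell_t=0\}$, and bend its branches in a way dictated by the $F_t$.

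Choose coordinates in which every $\ell_t$ involves both $x$ and $y$, and put $\sigma=\ell_1\cdots\ell_k$. Choose a set $Z_t$ of $n_t$ points $\xi=(\xi_1:\xi_2:1)$ on $L_t$ and off the other lines. We do this so that the $\nu$ points of $Z=\bigcup Z_t$ have distinct first coordinates and distinct second coordinates.

By induction on $t$, restricting to $L_t$, the set $Z_1\cup\dots\cup Z_t$ imposes independent conditions in degrees at least $n_t-1$. In lower degrees its equations are divisible by $\ell_t$. It follows that $Z$ has Hilbert function $\eta$, and that $I_Z=(\sigma)$ in degrees less than $n_1$.

Let $\cO_Z=\prod_{\xi\in Z}K[\![z]\!]$, and let $\pi_0\colon R\to\cO_Z$ be the restriction to the lines $(\xi_1z,\xi_2z,z)$. Then $E=\cO_Z/\pi_0(R)$ is a graded $P$-module. Its part of degree $e$ is the space of functions on $Z$ modulo the restrictions of $P_e$.

\begin{lemma}\label{lem:eps}
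For each $t$ there is $\varepsilon_t\in E$ of degree $a_t+k$, represented by a function supported on $Z_t$, with $\Ann\varepsilon_t=\Ann F_t$.
\end{lemma}

\begin{proof}
Let $e\ge a_t+k$ and $e'=e-k+t$. Multiply a function on $Z_t$ by $\ell_{t+1}\cdots\ell_k$ and extend it by zero. We claim that this induces a map
\[
H^1(L_t,\mathcal I_{Z_t}(e'))\longrightarrow E_e .
\]
Indeed, $Z_1\cup\dots\cup Z_{t-1}$ imposes independent conditions in degree $e'-1$. So every homogeneous polynomial of degree $e'$ on $L_t$ extends to one on $\PP^2$ that vanishes on this set.

These maps are compatible with the action of $P$. They are injective if $t=k$ or $e<n_{t+1}$, because then an element of $P_e$ vanishing on $Z_{t+1}\cup\dots\cup Z_k$ is divisible by $\ell_{t+1}\cdots\ell_k$.

By Serre duality on $L_t$, the source $H^1(\cO_{L_t}(e'-n_t))$ is the space of forms of degree $n_t-2-e'$ in $\D$ killed by $\ell_t$. This identification is also compatible with the action of $P$. For $e=a_t+k$ that degree is $d_t$, and we let $\varepsilon_t$ be the image of $F_t$. The submodule generated by $F_t$ lies in the range $e\le n_t+k-t-2$, where the maps are injective.
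\end{proof}

Let $\tilde\varepsilon_t\in\cO_Z$ be a homogeneous representative of $\varepsilon_t$ supported on $Z_t$. The derivative $\sigma_x=\partial\sigma/\partial x$ does not vanish at any point of $Z$. So we can write the component of $\tilde\varepsilon_t$ at $\xi\in Z_t$ as $c_\xi\sigma_x(\xi)z^{a_t+k}$ with $c_\xi\in K$. Define
\[
x_\xi(z)=\xi_1z+c_\xi z^{a_t+1},\qquad y_\xi(z)=\xi_2z\qquad(\xi\in Z_t).
\]
Let $\pi\colon R\to\cO_Z$ be the restriction to the branches $(x_\xi,y_\xi,z)$. For $u\in P_i$ and $\xi\in Z_t$, Taylor expansion gives
\[
\pi(u)_\xi\equiv u(\xi)z^i+c_\xi u_x(\xi)z^{i+a_t}\pmod{z^{i+2a_t}}.
\]
In particular
\begin{equation}\label{eq:first}
\pi(\sigma v)\equiv\sum_t\pi_0(v)\,\tilde\varepsilon_t\pmod{z^{2a_1}}\qquad\text{for all }v\in P.
\end{equation}
Since $Z$ imposes independent conditions in degrees at least $n_k-1$, we also have
\begin{equation}\label{eq:onto}
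\pi(\m^j)=z^j\cO_Z\qquad\text{for }j\ge n_k-1 .
\end{equation}

\begin{lemma}\label{lem:lift}
For $a\ge1$ put
\[
\tilde I(a)_i=\{u_i: u\in\m^i,\ \pi(u)\in z^{i+a}\cO_Z\},
\]
and let $t$ be the number of indices $l$ with $a_l<a$. Then $\tilde I(a)$ equals $\sigma J_t$ in degrees at most $b+k$, and equals $I_Z$ in all higher degrees.
\end{lemma}

\begin{proof}
Clearly $\tilde I(a)\subseteq I_Z$. We use \eqref{eq:num} throughout.

Let $i\ge k\Delta$ and $u\in(I_Z)_i$. Then $\pi(u)\in z^{i+a_1}\cO_Z$, which equals $\pi(\m^{i+a_1})$ by \eqref{eq:onto}. So $u$ can be corrected by terms of higher order to an element of $\ker\pi$, and $u\in\tilde I(a)$.

Now let $i<k\Delta$, so that $(I_Z)_i=\sigma P_{i-k}$. It remains to prove that $\sigma v\in\tilde I(a)_i$ if and only if $v\in J_t$. By Lemma \ref{lem:eps}, the latter means that $v\varepsilon_l=0$ for $l\le t$.

Suppose $v\in J_t$. For $l\le t$ choose $w_l\in P_{i+a_l}$ with $\pi_0(w_l)=\pi_0(v)\tilde\varepsilon_l$. By \eqref{eq:first},
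\[
\pi\Big(\sigma v-\sum_{l\le t}w_l\Big)\equiv\sum_{l>t}\pi_0(v)\tilde\varepsilon_l\pmod{z^{2a_1}}.
\]
By \eqref{eq:onto} we can make this an equality by subtracting an element of $\m^{2a_1}$. The right side lies in $z^{i+a}\cO_Z$, so $\sigma v\in\tilde I(a)$.

Conversely, let $u\in\m^i$ satisfy $u_i=\sigma v$ and $\pi(u)\in z^{i+a}\cO_Z$. Suppose that $v\varepsilon_m\ne0$ for some $m\le t$. Then $\deg v\le d_m$, so $e=i+a_m$ is smaller than $n_k$. It is also smaller than $i+a$.

For $j\le e-a_1$ we have $j<k\Delta<a_1$. The coefficient of $z^j$ in $\pi(u)$ then comes from $\pi_0(u_j)$ alone, and it vanishes. Hence $u_j=\sigma v^{(j)}$ with $v^{(j)}\in P_{j-k}$. As $e<2a_1$, the vanishing of the coefficient of $z^e$ gives
\[
\sum_{l\le m}v^{(e-a_l)}\,\varepsilon_l=0\quad\text{in }E_e .
\]
For $l<m$ the degree of $v^{(e-a_l)}$ is at least $a_m-a_l>b$, so it kills $\varepsilon_l$. The remaining term is $v\varepsilon_m$, and we have a contradiction.
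\end{proof}

\begin{proposition}\label{prop:con}
If there is a planar chain of type $\tau$ over an infinite field $K$, then there is a complete intersection $K$-algebra with symmetric decomposition $\DD(\tau)$.
\end{proposition}

\begin{proof}
Put
\[
f=\prod_{\xi\in Z}(x-x_\xi(z)),\qquad g=\prod_{\xi\in Z}(y-y_\xi(z)).
\]
Then $B=R/(f,g)$ is an ordinary curve with $\rho=2\nu-2$. Its set $\Gamma$ is a $\nu\times\nu$ grid containing $Z$, and the branches tangent to $Z$ are those that define $\pi$. Apply Lemma \ref{lem:curve} with $e_\xi=s=4\rho$ on $Z$ and $e_\xi=2\rho$ on $\Gamma\setminus Z$. We get a complete intersection $A=R/I$ of socle degree $s$.

Suppose that $s+1-a-i\ge\rho$. By that lemma, $I(a)_i$ consists of the $u_i$ such that $u\in\m^i$ and
\[
\ord_\xi u\ge i+a\quad(\xi\in Z),\qquad \ord_\xi u\ge i+a-2\rho\quad(\xi\in\Gamma\setminus Z).
\]
For $1\le a\le2\rho$ the second condition is automatic, so $I(a)_i=\tilde I(a)_i$. For $a=2\rho+1$ the conditions force $u_i$ to vanish on $\Gamma$, so $I(a)_i=(f^*,g^*)_i$.

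If $a\le2\rho$ and $i\le(s-a)/2$, this description covers both $I(a)_i$ and $I(a+1)_i$. Lemma \ref{lem:lift} then gives the values $H(a)_i$ prescribed by $\DD(\tau)$.

For $i\le\rho$ we have found $I(2\rho+1)_i=(f^*,g^*)_i\subseteq I^*$. So if $a>2\rho$, then $Q(a)$ vanishes in degrees up to $\rho>(s-a)/2$. By symmetry $Q(a)=0$.
\end{proof}

\section{Realizable symmetric decompositions}\label{sec:real}

Let $\cM$ be a simple matroid of rank three on $\{1,\dots,w\}$, and let $T_1,\dots,T_m$ be its flats of rank two. A \emph{realization} of $\cM$ over $K$ is a list of distinct points $p_1,\dots,p_w\in\PP^2(K)$ such that each $T_j$ indexes exactly the points lying on some line. We use Mn\"ev's theorem in the following form \cite[Th\'eor\`eme 1.14]{Laf03}.

\begin{quote}
For every nonempty affine scheme $X$ of finite type over $\ZZ$ there is an $\cM$ whose scheme of realizations, modulo $\mathrm{PGL}_3$, is isomorphic to an open subscheme $U\subseteq X\times\mathbb A^n$, for some $n$, that surjects onto $X$.
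\end{quote}

In particular, over an infinite field $K$, the matroid $\cM$ is realizable if and only if $X(K)\ne\emptyset$.

\begin{proposition}\label{prop:matroid}
Let $\cM$ be realizable over some field. There is a type $\tau$ with the following properties.
\begin{enumerate}
\item[(a)] If $\cM$ is realizable over an infinite field $K$, there is a planar chain of type $\tau$ over $K$.
\item[(b)] If there is a chain of type $\tau$ over a field $K$, then $\cM$ is realizable over $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build a chain from a realization $p_1,\dots,p_w$ over an infinite field, and check that its type depends only on $\cM$. After each step we consider the converse situation, of an arbitrary chain of the same type over any field. At each step, $J$ is the ideal reached so far, $F$ is the next form, and $N=J/(J\cap\Ann F)$.

Given $c>w$ and distinct integers $m_1,\dots,m_w\ge c$, we call $p_i$ \emph{alive} in degrees $j\le m_i$. We say that $J$ is in \emph{state} $(c;m_1,\dots,m_w)$ if $J_j=0$ for $j<c$, while for $j\ge c$ the space $J_j$ consists of the polynomials vanishing at the points alive in degree $j$.

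Two facts follow by taking products of linear forms. In degrees at least $w$, any $w$ or fewer points impose independent conditions. In degrees greater than $w$, the polynomials vanishing on at most $w$ points, and possibly on a line, have no other common zero.

We use two auxiliary operations.

\smallskip
\emph{Erasing below $c$.} As long as $J_{c-1}\ne0$, append $F=o^{[c-1]}$, where $o$ is a point at which none of the nonzero spaces $J_j$ with $j<c$ vanishes. Then $\dim N_j=1$ if $j<c$ and $J_j\ne0$, and $N_j=0$ otherwise. So the type of these steps depends only on the Hilbert function of $J$. Their effect is to replace $J$ by its part of degree at least $c$. Any steps of the same type have the same effect, by counting dimensions.

\smallskip
\emph{Placing a point in degree $d$.} Here $d$ exceeds the degrees of all earlier forms by at least two, and we append $F=p^{[d]}$. For $j\le d$ we have $\dim N_j=1$ if $J_j$ does not vanish at $p$, and $N_j=0$ if it does.

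Conversely, $J$ contains $P_{d-1}$, so $N$ agrees with $P/\Ann F$ in degrees $d-1$ and $d$. If both dimensions are one, then two independent linear forms kill $F$. Hence $F$ is a multiple of $p^{[d]}$ for some $K$-point $p$.

\smallskip
\emph{The beginning.} Erase below $c=w+1$, and then place $p_i$ in degree $m_i=c+2i$ for $i=1,\dots,w$. The $i$-th quotient has dimension one in degrees $c,\dots,m_i$ and vanishes elsewhere. Conversely, any chain with these Hilbert functions produces $K$-points, which we again call $p_1,\dots,p_w$. They are distinct because each quotient is nonzero in degree $c$. In both situations we reach the state $(c;m_1,\dots,m_w)$.

\smallskip
We now perform one round for each flat $T$. Suppose the current state is $(c;m_1,\dots,m_w)$; no earlier form has degree above $\max m_i$. Put
\[
q=1+\max m_i,\qquad d=2q+|T|.
\]
Assign the numbers $d+2,d+4,\dots,d+2w$ to the indices $i$, starting with those in $T$, and call them $m_i'$. Below, points are placed in increasing order of $m'_i$. Once $p_i$ has been placed again, it is alive up to degree $m_i'$.

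\smallskip
\emph{Step 1.} For each $i\in T$, place $p_i$ in degree $m_i'$. The quotient has dimension one for $m_i<j\le m_i'$ and vanishes otherwise.

Conversely, this Hilbert function says that the point placed is a common zero of $J_{m_i}$ but not of $J_{m_i+1}$. The only such point is $p_i$.

\smallskip
\emph{Step 2.} Let $L=\{\ell=0\}$ be the line through the points of $T$, and let $\psi$ be the equation of these points on $L$. Let $U,V\in\D_1$ be a basis of the linear forms killed by $\ell$. Choose a form $F$ of degree $d$ with
\[
\ell\circ F=0,\qquad \psi\circ F=U^{[q]}V^{[q]}.
\]
This is possible because contraction by $\psi$ is surjective on the dual of $P/(\ell)$. For $c\le j\le d$, the restriction of $J_j$ to $L$ consists of all multiples of $\psi$ of degree $j$. Therefore
\begin{equation}\label{eq:line}
\dim N_j=\min\{j+1-|T|,\ d+1-j\}\qquad(c\le j\le d),
\end{equation}
and $N$ vanishes in the other degrees.

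Conversely, suppose that a form $F$ of degree $d$ gives \eqref{eq:line}. Let $I_T$ be the ideal of the points $p_i$ with $i\in T$. It agrees with $J$ in degrees $q,\dots,d$. So $N'=I_T/(I_T\cap\Ann F)$ agrees with $N$ in these degrees.

Since $\dim N'_{d-1}=2$ and $\dim N'_d=1$, some linear form $\ell\ne0$ kills $N'_{d-1}$. The submodule $\ell N'$ then misses the socle of $N'$, so it is zero. Thus $N'$ is a quotient of $M=I_T/\ell I_T$. Let $W$ be the kernel of $M\to N'$. For $j\ge q$ we have $\dim M_j=j+1$, so by \eqref{eq:line}
\[
\dim W_j=|T|\qquad\text{for }q\le j\le q+|T|.
\]
If an element of $W_q$ had nonzero image in $P/(\ell)$, its multiples would give $\dim W_{q+|T|}\ge|T|+1$. So $W_q$ lies in the kernel of $M_q\to(P/(\ell))_q$. The dimension of that kernel is the number of points of $T$ on the line $L=\{\ell=0\}$. Hence \emph{all points of $T$ lie on $L$}, and $W_q$ is the whole kernel.

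This says that $(I_T\cap\Ann F)_q=\ell P_{q-1}$. It follows that $\ell\circ F=0$, and that
\begin{equation}\label{eq:after}
(J\cap\Ann F)_j=(J\cap(\ell))_j\qquad\text{for }j\le q .
\end{equation}

\smallskip
\emph{Step 3.} For each $i\notin T$, place $p_i$ in degree $m_i'$. For $j>m_i$, a product of $\ell$ and suitable linear forms lies in $J_j$ and does not vanish at $p_i$. So the quotient again has dimension one for $m_i<j\le m_i'$ and vanishes otherwise.

Conversely, note that $m_i+1\le q$. By \eqref{eq:after}, in degrees $m_i$ and $m_i+1$ the common zeros of $J$ are $L$ and the points alive in that degree. The point placed is a common zero in the first degree but not in the second. So it is $p_i$, and \emph{$p_i$ does not lie on $L$}.

\smallskip
\emph{Step 4.} Erase below $d+1$. The form of Step 2 is killed by $P_{d+1}$, so we are now in state $(d+1;m_1',\dots,m_w')$. This ends the round.

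\smallskip
Let $\tau$ be the type of the chain obtained after all $m$ rounds. It depends only on $\cM$. The forms from Step 2 are killed by the equations of $m$ distinct lines. Every other form is supported at a point, so it is killed by infinitely many non-proportional linear forms. Hence the chain is planar, which proves (a). The converse statements show that any chain of type $\tau$ produces a realization of $\cM$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\cM$ for $X$ by Mn\"ev's theorem, choose $\tau$ by Proposition \ref{prop:matroid}, and put $\DD=\DD(\tau)$. Clearly (i) implies (ii). If (ii) holds, then Propositions \ref{prop:nec} and \ref{prop:matroid}(b) give a realization of $\cM$ over $K$, so (iii) holds. If (iii) holds, then $\cM$ is realizable over $K$, and Propositions \ref{prop:matroid}(a) and \ref{prop:con} give (i).
\end{proof}

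\begin{example}
Let $\cM$ be the Fano plane, which is realizable exactly in characteristic two. Then $\DD(\tau)$ is the decomposition of a complete intersection over every infinite field of characteristic two. In any other characteristic it is not the decomposition of any Gorenstein algebra. Its socle degree is very large, since $\max m_i$ at least doubles in each round.
\end{example}

\begin{remark}\label{rem:higher}
Theorem \ref{thm:main} holds in any codimension $r>3$. In Proposition \ref{prop:con}, add variables $v_1,\dots,v_{r-3}$ and the equations $v_i(v_i-z)$. Increase $\rho$ by $r-3$, and give the new branches the value $2\rho$. The description of $\DD(\tau)$ is unchanged, except that $\chi$ becomes the Hilbert function of the new set $\Gamma$. In the converse direction $H(0)_1=3$, and $H(a)_1=0$ for $1\le a\le a_k$. So the ideals $I(a)$ with $1\le a\le a_k+1$ contain the same $r-3$ independent linear forms. The proof of Proposition \ref{prop:nec} applies modulo these forms.
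\end{remark}

\section{Tails of complete intersection sequences}\label{sec:tails}

Let $S=K[\![x_1,\dots,x_{r-1}]\!]$. List its monomials by degree, and within each degree in increasing lexicographic order. Let $\fa_n$ be the ideal generated by all but the first $n$ monomials. Among ideals of colength $n$, the ideal $\fa_n$ needs the largest number of generators \cite{Ber81,ERV91}. So this number is $\mu_r(n)$. A lex segment generates a lex segment in the next degree, and therefore
\begin{equation}\label{eq:lex}
\m\,\fa_n=\fa_{n+\mu_r(n)} .
\end{equation}
The argument for part (a) below is in the spirit of Watanabe's $\m$-full ideals \cite{Wat87}.

\begin{proof}[Proof of Theorem \ref{thm:tails}]
(a) Write $A=R/I$, and suppose $h_j\le j$. By Green's restriction theorem \cite[Theorem 4.2.12]{BH98} and Nakayama's lemma, $\m^jA=z\,\m^{j-1}A$ for a general linear form $z$. Then also $\m^{j+1}A=z\,\m^jA$.

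Put $I_i=I:\m^i$. By Gorenstein duality $\dim I_{i+1}/I_i=h_i$. For $i=j-1$ and $i=j$ we have $I_{i+1}=I_i:z$. So multiplication by $z$ on $R/I_i$ has a kernel of dimension $h_i$, and hence a cokernel of the same dimension. In other words, the image $\bar I_i$ of $I_i$ in $R/(z)\cong S$ has colength $h_i$.

Since $\m\bar I_j\subseteq\bar I_{j-1}\subseteq\bar I_j$, we obtain
\[
h_{j-1}-h_j\le\dim\bar I_j/\m\bar I_j\le\mu_r(h_j).
\]

(b) By \eqref{eq:lex}, the hypothesis says that $\m\,\fa_{t_i}\subseteq\fa_{t_{i-1}}$. For a monomial $x^\alpha\notin\fa_{t_0}$, let $\iota(\alpha)$ be the largest $i$ with $x^\alpha\notin\fa_{t_i}$. Then $\iota$ strictly decreases when such a monomial is multiplied by a variable and stays outside $\fa_{t_0}$. Exactly $t_i$ monomials have $\iota\ge i$.

Choose $b\ge2$ larger than all exponents in these monomials, and choose distinct $c_0,\dots,c_{b-1}\in K$. Let $B$ be the cone over the grid of points
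\[
\xi_\alpha=(c_{\alpha_1}:\dots:c_{\alpha_{r-1}}:1),\qquad 0\le\alpha_i<b.
\]
It is an ordinary curve. If a set $V$ of these exponents is closed under taking divisors, the corresponding points have Hilbert function $\HF_V(l)=\#\{\alpha\in V:|\alpha|\le l\}$. This is Hartshorne's distraction of a monomial ideal \cite{Har66}.

Let $n>2\rho$. Apply Lemma \ref{lem:curve} with $e_\alpha=n+\iota(\alpha)+|\alpha|$ for $x^\alpha\notin\fa_{t_0}$, and $e_\alpha=2\rho$ otherwise. Each set $V(e)=\{\alpha:e_\alpha\ge e\}$ is closed under taking divisors. For $j\ge n$, the lemma shows that $u$ kills $\m^jA$ exactly when $u_l$ vanishes on $V(j+l)$ for every $l$. By duality,
\[
\dim\m^jA=\sum_{l\ge0}\HF_{V(j+l)}(l)=\sum_\alpha\#\{l:|\alpha|\le l\le e_\alpha-j\}.
\]
Hence $h_j=\#\{\alpha:e_\alpha-|\alpha|\ge j\}$, which equals $t_{j-n}$ for $n\le j\le n+m+1$.
\end{proof}

\section{Families of complete intersections}

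Here we use only the Hilbert function. We show that near a suitable algebra it forces given points to stay collinear.

\begin{proof}[Proof of Theorem \ref{thm:families}]
We may assume that $X$ is affine. Take $\cM$ and $U$ as in Mn\"ev's theorem, so that $U$ is integral. Let $K$ be an algebraic closure of its function field. Let $p_1,\dots,p_w$ be the generic realization over $K$, with lines $L_1,\dots,L_m$.

Put $Z_0=\{p_1,\dots,p_w\}$, and obtain $Z_j$ from $Z_{j-1}$ by adding $|Z_{j-1}|+3$ new points on $L_j$. Let $\lambda_j=|Z_j\cap L_j|$. Then $|Z_j|\le2\lambda_j-3$, and no other line contains $\lambda_j$ points of $Z_j$.

In general coordinates $Z_m$ lies in a $\nu\times\nu$ grid $\Gamma$, where $\nu=|Z_m|$. Let $B=R/(f,g)$ be the cone over $\Gamma$. List the points of $\Gamma$ so that $p_1,\dots,p_w$ come first and each $Z_j$ is an initial segment. Give the $i$-th point the value $e_\xi=2\rho(\nu^2+1-i)$. Let $A=B/(\phi)$ be as in Lemma \ref{lem:curve}, and let $h$ be its Hilbert function. Let $W$ be any irreducible component of $\CI(h)$ containing $A$.

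After enlarging $K$, there is a complete discrete valuation ring $\Lambda$ with residue field $K$ and a morphism $\Spec\Lambda\to W$ with the following properties. The special fibre of the induced family is $A$, and the generic point maps to the generic point of $W$. Let $A'$ be the generic fibre.

By flatness, the family is defined by three lifts $\tilde f,\tilde g,\tilde\phi\in\Lambda[\![x,y,z]\!]$. As $h_i=\binom{i+2}2$ for $i<\nu$, these lifts lie in $(x,y,z)^\nu$. By Hensel's lemma, $\tilde f$ and $\tilde g$ define an ordinary curve $B'$ over the fraction field of $\Lambda$. Its branches have coefficients in $\Lambda$ and specialize to those of $B$.

The order of $\tilde\phi$ on a branch of $B'$ is at most the order of $\phi$ on the corresponding branch of $B$. The sums of these orders are $\dim A'$ and $\dim A$, which are equal. So all the orders agree, and Lemma \ref{lem:curve} applies to $A'$ with the same numbers $e_\xi$.

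Let $V$ be an initial segment of $\Gamma$, and let $V'$ be the corresponding set of tangent points of $B'$. Put $n=\min_{\xi\in V}e_\xi-\rho$. Then $n\geq\rho$, and $n>e_\xi$ for $\xi\notin V$. Let $\delta_V$ be the colength of the image of $B$ in $\prod_{\xi\in V}K[\![z]\!]$. This image contains all multiples of $z^\rho$. So Lemma \ref{lem:curve} and duality give
\[
\dim\m^nA=\sum_{\xi\in V}(e_\xi+1-n)-\delta_V .
\]
The same formula holds for $A'$, and hence $\delta_{V'}=\delta_V$.

Passing to associated graded rings gives $\delta_{V'}\le\sum_i(|V|-\HF_{V'}(i))$. For the cone $B$ we have the equality $\delta_V=\sum_i(|V|-\HF_V(i))$. Since $\HF_{V'}\ge\HF_V$ by semicontinuity, it follows that $\HF_{V'}=\HF_V$.

Apply this to $V=Z_j$. The set $Z_j'$ then fails to impose independent conditions on curves of degree $d=\lambda_j-2$. A set of at most $2d+1$ points with this property contains $d+2$ collinear points \cite[Proposition 1]{EGH96}. These $\lambda_j$ points specialize to collinear points of $Z_j$, hence to $Z_j\cap L_j$.

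So the points $p_1',\dots,p_w'$ satisfy all the collinearities of $\cM$. They satisfy no others, since they specialize to a realization. We obtain a morphism $\Spec\Lambda\to U$ that sends the closed point, and therefore also the generic point, to the generic point of $U$.

It remains to see that the $p_i'$ are rational over the function field of $W$. Write $A'=R'/I'$, and take $V'=\{p_1',\dots,p_i'\}$ and $n$ as above. We claim that $(I'^*)_n=(I_{V'})_n$.

An element of $I'$ has order greater than $n$ on the branches in $V'$, which gives one inclusion. For the other, let $u\in(I_{V'})_n$. We can subtract an element of $\m^{n+1}$ to make $u$ vanish on the branches in $V'$. On the other branches the result has order at least $n>e_\xi$. So it lies in $\tilde\phi$ times the conductor of $B'$, and hence in $I'$. This proves the claim.

Since $n>\rho$, the space $(I_{V'})_n$ cuts out $V'$. The ideal $I'^*$ is defined over the function field of $W$, so the same holds for each set $\{p_1',\dots,p_i'\}$, and thus for each $p_i'$. This gives a dominant rational map from $W$ to $U$, and hence to $X$.
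\end{proof}

\end{document}
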